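\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\newcommand{\Cs}{\mathrm{C}^*}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Residual finite dimensionality of free products with arbitrary amalgamation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ and $B$ be $\Cs$-algebras with a common $\Cs$-subalgebra $C$. We prove that the full amalgamated free product $A*_CB$ is RFD if and only if $A$ and $B$ have a compatible family of finite dimensional representations with a Riesz interpolation property. For central $C$ this becomes a necessary and sufficient condition on the fibers, which extends the sufficient conditions of Courtney--Shulman and Chirvasitu and can hold when no fiber is RFD. As corollaries, we show that doubles of amenable groups, and free products of virtually solvable groups with cyclic amalgamation, have RFD $\Cs$-algebras exactly when they are maximally almost periodic (MAP).
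\end{abstract}

\maketitle

\section{Introduction}

A $\Cs$-algebra is \emph{residually finite dimensional} (RFD) when each of its nonzero elements survives in some finite dimensional representation. The analogous property of a discrete group, with unitary representations, is called \emph{maximal almost periodicity} (MAP); it holds for all residually finite (RF) groups. If the full group $\Cs$-algebra $\Cs(G)$ is RFD, then $G$ is MAP. The converse is true for amenable groups \cite{BL00} and false in general \cite{Bek99}.

Our subject is the behavior of residual finite dimensionality under amalgamation. If $C$ is a common $\Cs$-subalgebra of $A$ and $B$, the \emph{full amalgamated free product} $A*_CB$ is the $\Cs$-algebra generated by $A$ and $B$ whose representations are the pairs of representations of $A$ and $B$ that act on the same space and agree on the \emph{amalgam} $C$. When is it RFD?

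Answers have been known for two kinds of amalgams. The first kind is finite dimensional. Exel and Loring \cite{EL} settled the case of trivial $C$. Following work of Brown and Dykema \cite{BD} and of Armstrong, Dykema, Exel, and Li \cite{ADEL}, Li and Shen \cite{LiShen} showed that for separable $A,B$ and finite dimensional $C$, the algebra $A*_CB$ is RFD precisely when $A$ and $B$ have embeddings into one product of matrix algebras that agree on $C$.

The second kind is central, and here the known conditions for general $\Cs$-algebras are only sufficient. Korchagin \cite{Kor14} treated commutative $A$ and $B$. Courtney and Shulman \cite{CS} proved that $A*_CB$ is RFD when $A$ and $B$ are separable and \emph{strongly RFD}, meaning that all their quotients are RFD. Chirvasitu \cite{Chi} removed separability and showed that it is enough for the fibers $A_x$ and $B_x$ over the spectrum of $C$ to be RFD. Some hypothesis is needed, since Shulman \cite{Shu} found an RFD algebra $A$ and a central subalgebra $C$ for which $A*_CA$ is not RFD. (The weaker MF property does pass from a separable $A$ to $A*_CA$, for every $C$ \cite{ShuMF}.)

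We give a necessary and sufficient condition with no restriction on $A$, $B$, or $C$. It is stated for unital inclusions; the non-unital case follows by adjoining units.

\begin{theorem*}
The algebra $A*_CB$ is RFD if and only if there are unital $*$-homomorphisms $\pi\colon A\to\prod_j M_{k_j}$ and $\rho\colon B\to\prod_j M_{k_j}$ that agree on $C$ and have the following property. Whenever $n\geq1$ and self-adjoint elements $a\in M_n(A)$, $b\in M_n(B)$ satisfy
$$\pi(a)\leq z\leq\rho(b)\quad\text{for some } z\in M_n(\pi(C)''),$$
there is for each $\eps>0$ an element $c\in M_n(C)$ with $a-\eps\leq c\leq b+\eps$.
\end{theorem*}

\noindent No products of elements of $A$ with elements of $B$ occur in this condition. For finite dimensional $C$ we have $\pi(C)''=\pi(C)$, and the theorems of Exel--Loring and Li--Shen follow at once. For central $C$ the condition can be localized.

\begin{theorem*}
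Let $C=C(X)$ be central in $A$ and $B$. Then $A*_CB$ is RFD if and only if $A$ and $B$ are RFD and, for each $x\in X$ with $A_x\neq\mathbb C$ and $B_x\neq\mathbb C$, there are a net of points $y_i\in X$ and finite dimensional representations $\pi_i$ of $A_{y_i}$ and $\rho_i$ of $B_{y_i}$ such that
$$\|\pi_i(a_{y_i})\|\to\|a_x\|\quad\text{and}\quad\|\rho_i(b_{y_i})\|\to\|b_x\|\qquad(a\in A,\ b\in B).$$
\end{theorem*}

\noindent The theorems of Korchagin, Courtney--Shulman, and Chirvasitu quoted above are cases in which one can take $y_i=x$. Example \ref{nofiber} satisfies our condition although none of its fibers is RFD.

The first theorem can also be applied to amalgams that are neither finite dimensional nor central. We do this for amenable groups in Theorem \ref{groups}, which has the following consequences.

\begin{corollary*}
Let $G_1$ and $G_2$ be amenable discrete groups with a common subgroup $\Lambda$. In each of the following cases, $\Cs(G_1*_\Lambda G_2)$ is RFD if and only if $G_1*_\Lambda G_2$ is MAP:
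\begin{enumerate}
\item $\Lambda$ is central in $G_1$ and $G_2$;
\item $G_1*_\Lambda G_2$ is a double, that is, $G_1=G_2$ and the two inclusions of $\Lambda$ coincide;
\item $G_1$ and $G_2$ are virtually solvable and $\Lambda$ is cyclic.
\end{enumerate}
\end{corollary*}

\begin{corollary*}
A free product of two polycyclic-by-finite groups amalgamated over any cyclic subgroup has an RFD full group $\Cs$-algebra. So does the double of a polycyclic-by-finite group over any subgroup.
\end{corollary*}

The closest earlier results on groups are \cite[Theorem 6.9]{Shu} and its variant in \cite{Chi}. They give case (1) with RF in place of MAP, and in particular they cover polycyclic-by-finite groups amalgamated over a central subgroup. The main point of our corollaries is therefore the removal of centrality. Other amalgamated products have been shown to have RFD $\Cs$-algebras through the stronger property FD, by Lubotzky and Shalom \cite{LS04} and by Fournier-Facio and Willett \cite{FW}. Their examples, which include the finitely generated virtually free-by-cyclic groups, overlap with ours. Centrality cannot simply be deleted from the theorem of Courtney and Shulman, even for groups with a residually finite amalgamated product: Example \ref{nonRFD} is an RF free product of two virtually abelian groups, amalgamated over an abelian normal subgroup, whose $\Cs$-algebra is not RFD.

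Our proof of the first theorem uses Pisier's linearization trick \cite{Pis96} to pass from $A*_CB$ to the operator system $A+B$, and then the Hahn--Banach theorem. The link between coproducts of operator systems and Riesz interpolation was found by Kavruk \cite{Kav}, who used it to characterize the weak expectation property.

\section{Proofs}

Except in Remark \ref{nonunital}, all $\Cs$-algebras, inclusions, and representations are unital, and representations act on nonzero spaces. Nothing is assumed to be separable. The canonical maps of $A$ and $B$ into $A*_CB$ are injective \cite[Theorem 4.2]{Ped}, and we treat them as inclusions. If representations $\pi$ of $A$ and $\rho$ of $B$ agree on $C$, then $\pi*\rho$ denotes the resulting representation of $A*_CB$. A linear map and its entrywise extension to matrices are denoted by the same letter, and an operator on $H$ acts diagonally on $H^n$.

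\begin{definition}\label{interp}
A \emph{compatible family} is a nonempty family $(\pi_j,\rho_j)_{j\in J}$, where $\pi_j$ and $\rho_j$ are representations of $A$ and $B$ on a finite dimensional space $H_j$ that agree on $C$. We write
$$H=\bigoplus_j H_j,\qquad\pi=\bigoplus_j\pi_j,\qquad\rho=\bigoplus_j\rho_j,\qquad\mathcal N=\pi(C)''.$$
The family is \emph{interpolating} if, for all $n\geq 1$, all $\eps>0$, and all self-adjoint $a\in M_n(A)$, $b\in M_n(B)$, $z\in M_n(\mathcal N)$ with
\begin{equation}\label{z}
\pi(a)\leq z\leq\rho(b),
\end{equation}
there is a self-adjoint $c\in M_n(C)$ with
\begin{equation}\label{c}
a-\eps\leq c\leq b+\eps.
\end{equation}
\end{definition}

A compatible family produces many finite dimensional representations of $A*_CB$. For a nonempty finite set $F\subseteq J$ and $m\geq1$, put $\pi_{F,m}=\bigoplus_{j\in F}\pi_j^{\oplus m}$, and define $\rho_{F,m}$ likewise. A \emph{twist} of the family is a representation
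$$\pi_{F,m}*(u^*\rho_{F,m}u),$$
where $u$ is a unitary commuting with $\pi_{F,m}(C)$. The next lemma is our source of such unitaries.

\begin{lemma}\label{unitary}
Let $\gamma$ be a representation of $C$ on $H$, and let $\xi,\eta\in H^n$ satisfy $\langle\gamma(c)\xi,\xi\rangle=\langle\gamma(c)\eta,\eta\rangle$ for all $c\in M_n(C)$. Then there is a unitary $u$ on $H\oplus H$, commuting with $(\gamma\oplus\gamma)(C)$, such that $u(\xi_i,0)=(\eta_i,0)$ for $i=1,\ldots,n$.
\end{lemma}

\begin{proof}
By hypothesis $\langle\gamma(c)\xi_j,\xi_i\rangle=\langle\gamma(c)\eta_j,\eta_i\rangle$ for all $c\in C$ and all $i,j$. Hence $\sum_i\gamma(c_i)\xi_i\mapsto\sum_i\gamma(c_i)\eta_i$ is a well-defined isometry. Extend it by continuity, and by zero on the orthogonal complement, to a partial isometry $v\in\gamma(C)'$. Then take
\[u=\begin{pmatrix}v&1-vv^*\\1-v^*v&v^*\end{pmatrix}.\qedhere\]
\end{proof}

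The following description of the order on $A+B$ is a form of known results on amalgamated sums of operator systems; see \cite{KL}, \cite{Kav}, and especially \cite{Cha}. We include a proof, since the lemma after it follows the same pattern.

\begin{lemma}\label{order}
Let $a\in M_n(A)$ and $b\in M_n(B)$ be self-adjoint. Then $a\leq b$ in $M_n(A*_CB)$ if and only if for every $\eps>0$ some $c\in M_n(C)$ satisfies \eqref{c}.
\end{lemma}

\begin{proof}
The ``if'' part is clear. For the converse, suppose that \eqref{c} has no solution for some $\eps>0$. Then $(a,b)$ is outside the norm closure of the convex cone
$$\mathcal P=\{(x,y)\in M_n(A)_{sa}\oplus M_n(B)_{sa}: x\leq c\leq y\text{ for some }c\in M_n(C)_{sa}\}.$$
By the Hahn--Banach theorem there are bounded hermitian functionals $f$ on $M_n(A)$ and $g$ on $M_n(B)$ such that $f(x)\leq g(y)$ for all $(x,y)\in\mathcal P$, while $f(a)>g(b)$. Testing on $(x,0)$ with $x\leq0$, on $(0,y)$ with $y\geq0$, and on $\pm(c,c)$, we see that $f$ and $g$ are positive and agree on $M_n(C)$.

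Extend $f$ and $g$ to positive functionals on $M_n(A*_CB)$. The sum of their GNS representations yields a representation $\sigma$ of $A*_CB$ on a space $H'$ and vectors $\xi,\eta\in(H')^n$ with $f=\langle\sigma(\cdot)\xi,\xi\rangle$ and $g=\langle\sigma(\cdot)\eta,\eta\rangle$. After replacing $\sigma$ by $\sigma\oplus\sigma$, Lemma \ref{unitary} provides a unitary $u\in\sigma(C)'$ with $u\xi=\eta$. For $\sigma'=\sigma|_A*(u^*\sigma|_Bu)$ we get
$$\langle\sigma'(b-a)\xi,\xi\rangle=g(b)-f(a)<0,$$
so $a\not\leq b$.
\end{proof}

\begin{lemma}\label{twists}
Fix a compatible family, and let $a\in M_n(A)$ and $b\in M_n(B)$ be self-adjoint. Then $\sigma(a)\leq\sigma(b)$ for every twist $\sigma$ if and only if some $z\in M_n(\mathcal N)$ satisfies \eqref{z}.
\end{lemma}

\begin{proof}
Suppose $z$ satisfies \eqref{z}, and consider a twist given by $F$, $m$, and $u$. Restricting $z$ to the summands indexed by $F$ and repeating it $m$ times gives an element $z'\in M_n(\pi_{F,m}(C)'')$. It commutes with $u$, so
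$$\pi_{F,m}(a)\leq z'=u^*z'u\leq u^*\rho_{F,m}(b)u.$$

Now suppose that there is no such $z$. Then $(\pi(a),\rho(b))$ is outside the convex cone
$$\mathcal Q=\{(x,y)\in B(H^n)_{sa}\oplus B(H^n)_{sa}: x\leq z\leq y\text{ for some }z\in M_n(\mathcal N)_{sa}\}.$$
The inequalities $x\leq z\leq y$ force $\|z\|\leq\max(\|x\|,\|y\|)$, and closed balls in $M_n(\mathcal N)$ are weak$^*$ compact. So $\mathcal Q$ meets each closed ball in a weak$^*$ closed set, and $\mathcal Q$ is weak$^*$ closed by the Krein--\v Smulian theorem. Separating as in Lemma \ref{order}, we obtain \emph{normal} positive functionals $f$ and $g$ on $B(H^n)$ that agree on $M_n(\mathcal N)$ and satisfy $f(\pi(a))>g(\rho(b))$.

Let $H^\infty$, $\pi^\infty$, $\rho^\infty$ denote countably infinite multiples. The functionals $f$ and $g$ are given by vectors in $(H^\infty)^n$. Since $H^\infty\oplus H^\infty$ is again a countably infinite multiple of $H$, Lemma \ref{unitary} yields a unitary $u\in\pi^\infty(C)'$ and a vector $\xi\in(H^\infty)^n$ with
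\begin{equation}\label{neg}
\langle\rho^\infty(b)u\xi,u\xi\rangle<\langle\pi^\infty(a)\xi,\xi\rangle.
\end{equation}
We cut $u$ down by a device of Hadwin \cite{Had14}, which is also used in \cite{CS}. Write $u=e^{ih}$ with $h=h^*\in\pi^\infty(C)'$. Let $p=p_{F,m}$ be the projection onto the first $m$ copies of $\bigoplus_{j\in F}H_j$. These projections commute with $\pi^\infty(A)$ and $\rho^\infty(B)$ and increase to $1$. The unitaries $u_p=e^{iphp}$ commute with $p$ and with $\pi^\infty(C)$, and they converge strongly to $u$. Thus for large $p$, inequality \eqref{neg} remains true with $u_p$ and $p\xi$ in place of $u$ and $\xi$. The twist $\sigma$ defined by $F$, $m$, and $u_p|_{pH^\infty}$ then has $\sigma(a)\not\leq\sigma(b)$.
\end{proof}

\begin{theorem}\label{main}
Let $C$ be a common $\Cs$-subalgebra of $A$ and $B$. A compatible family is interpolating if and only if its twists separate the points of $A*_CB$. Consequently, $A*_CB$ is RFD if and only if an interpolating family exists.
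\end{theorem}

\begin{proof}
Put $D=A*_CB$ and let $\theta$ be the direct sum of all twists. By Lemmas \ref{order} and \ref{twists}, the family is interpolating if and only if
\begin{equation}\label{reflect}
\theta(b-a)\geq0\ \Longrightarrow\ b-a\geq0
\end{equation}
for all $n$ and all self-adjoint $a\in M_n(A)$, $b\in M_n(B)$. This certainly holds if $\theta$ is injective.

Conversely, assume \eqref{reflect} and consider the operator system $S=A+B\subseteq D$. Taking real parts shows that every self-adjoint element of $M_n(S)$ has the form $b-a$ with $a$ and $b$ self-adjoint. So $\theta$ is injective on $S$, and its inverse $\theta(S)\to S$ is unital and completely positive. We finish with the argument of \cite{Pis96}. Represent $D$ faithfully on a space $H'$. By Arveson's extension theorem, the inverse extends to a unital completely positive map $\Psi\colon\theta(D)\to B(H')$. Since $\Psi\circ\theta$ is the identity on $A$ and on $B$, both algebras lie in its multiplicative domain. They generate $D$, so $\Psi\circ\theta$ is the identity on $D$. Thus $\theta$ is injective.

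For the last assertion, note that twists are finite dimensional. In the other direction, a separating family of finite dimensional representations $\sigma_j$ of $D$ consists of twists of the compatible family $(\sigma_j|_A,\sigma_j|_B)$.
\end{proof}

\begin{remark}\label{nonunital}
For arbitrary, possibly non-unital, inclusions, adjoin a new unit to each algebra. The universal properties give $(A*_CB)^+\cong A^+*_{C^+}B^+$. Adjoining a unit affects neither residual finite dimensionality nor centrality of the amalgam. So Theorem \ref{main} and Theorem \ref{central} below also decide the non-unital case.
\end{remark}

\begin{remark}
If $C$ is finite dimensional, then $\mathcal N=\pi(C)$, so every compatible family with $\pi$ and $\rho$ faithful is interpolating. This recovers the results of \cite{EL} and \cite{LiShen}.
\end{remark}

Suppose now that $C=C(X)$ is central in $A$ and $B$. The \emph{fiber} $A_x$ at $x\in X$ is the quotient of $A$ by the closed ideal generated by $\{f\in C:f(x)=0\}$, and $a_x$ is the image of $a$ in it. We use the standard facts that $A_x\neq0$, that $\|a\|=\sup_x\|a_x\|$, and that $x\mapsto\|a_x\|$ is upper semicontinuous (see \cite{Bla} and \cite{Rie}). They apply equally to $M_n(A)$, whose fibers are $M_n(A_x)$. We say a representation \emph{lies over} $y\in X$ if each $f\in C$ acts as the scalar $f(y)$. Representations of $A$ over $y$ are the same as representations of $A_y$. Every irreducible representation of $A$, $B$, or $A*_CB$ lies over some point.

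\begin{definition}
A point $x\in X$ is \emph{approximable} if there is a net $(y_i,\pi_i,\rho_i)$, where $\pi_i$ and $\rho_i$ are finite dimensional representations of $A$ and $B$ over the same point $y_i$, such that $\|\pi_i(a)\|\to\|a_x\|$ and $\|\rho_i(b)\|\to\|b_x\|$ for all $a\in A$ and $b\in B$.
\end{definition}

Taking $a\in C$ shows that $y_i\to x$ for any such net.

\begin{theorem}\label{central}
Let $C=C(X)$ be central in $A$ and $B$. Then $A*_CB$ is RFD if and only if $A$ and $B$ are RFD and every $x\in X$ with $A_x\neq\mathbb C$ and $B_x\neq\mathbb C$ is approximable.
\end{theorem}

\begin{proof}
\emph{Necessity.} If $A*_CB$ is RFD, so are its subalgebras $A$ and $B$. Fix $x$ with $A_x\neq\mathbb C$ and $B_x\neq\mathbb C$, finite sets $E\subseteq A$ and $F\subseteq B$, and $\eps>0$. It is enough to find a finite dimensional representation $\sigma$ of $A*_CB$, lying over some point, such that
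\begin{equation}\label{goal}
\big|\,\|\sigma(d)\|-\|d_x\|\,\big|<\eps\qquad(d\in E\cup F).
\end{equation}
For $d\in E\cup F$ put $d'=(|d|-\|d_x\|+\eps)_+$. Then $d'_x\neq0$, and $\sigma(d')\neq0$ implies $\|\sigma(d)\|>\|d_x\|-\eps$. By upper semicontinuity, $x$ has an open neighborhood $U$ such that, for all $y\in U$ and $d\in E\cup F$, we have $\|d_y\|<\|d_x\|+\eps$, and $d'_y$ is invertible whenever $d'_x$ is a scalar.

List the elements $d'$ with $d'_x$ non-scalar as $a_1,a_2,\ldots\in A$ for $d\in E$, and as $b_1,b_2,\ldots\in B$ for $d\in F$. Add further elements that are non-scalar at $x$ until both lists have the same length $k\geq1$. Choose $f\in C$ with $f(x)=1$ and $f=0$ off $U$, and put
$$w=fa_1b_1\cdots a_kb_k\in A*_CB.$$

We claim that $w\neq0$. For each $i$ choose two states of $A_x$ that differ at $(a_i)_x$. Let $\varphi$ be the average of these $2k$ states, and let $\Omega_A$ be its GNS vector. If $a_i\Omega_A=\lambda\Omega_A$ with $\lambda\in\mathbb C$, then $\varphi(|(a_i)_x-\lambda|^2)=0$, and all the chosen states take the value $\lambda$ at $(a_i)_x$. Hence the component $\xi_i$ of $a_i\Omega_A$ orthogonal to $\Omega_A$ is nonzero. In the same way choose a GNS representation of $B_x$ in which the components $\eta_i$ of $b_i\Omega_B$ orthogonal to $\Omega_B$ are nonzero. The algebras $A_x$ and $B_x$, and therefore $A*_CB$, act on the free product of these two pointed Hilbert spaces \cite[Chapter 1]{VDN}. If $\Omega$ is the vacuum vector, the component of $w\Omega$ of length $2k$ is $\xi_1\otimes\eta_1\otimes\cdots\otimes\xi_k\otimes\eta_k\neq0$. This proves the claim.

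Take an irreducible finite dimensional representation $\sigma$ with $\sigma(w)\neq0$. It lies over a point of $U$ and kills none of the $a_i$ and $b_i$. So $\sigma(d')\neq0$ for all $d\in E\cup F$, and \eqref{goal} follows.

\smallskip

\emph{Sufficiency.} Let $Y$ be the set of points over which both $A$ and $B$ have a finite dimensional representation. We first show that $Y$ is dense. Let $X_A$ and $X_B$ be the sets of points over which $A$, respectively $B$, has a character. These sets are closed, because character spaces are compact. No point of $X\setminus\overline Y$ is approximable, so $X\setminus\overline Y\subseteq X_A\cup X_B$. If $X\setminus\overline Y$ were nonempty, it would therefore have a nonempty open subset $V$ contained in one of the two sets, say in $X_A$. Take a nonzero $f\in C$ vanishing off $V$. Since $B$ is RFD, some irreducible finite dimensional representation of $B$ does not kill $f$. It lies over a point of $V$, which then belongs to $Y$. This is a contradiction.

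Consider the compatible family of all pairs, up to unitary equivalence, that lie over some point of $Y$. We show that it is interpolating. Let $a,b,z$ satisfy \eqref{z}. On the sum of those $H_j$ that lie over a given $y\in Y$, the algebra $C$ acts by scalars, and hence so does $\mathcal N$. So $z$ acts there as a self-adjoint matrix $z_y\in M_n(\mathbb C)$ with $\|z_y\|\leq\|z\|$. If $\pi'$ and $\rho'$ are any finite dimensional representations of $A$ and $B$ over $y$, then $(\pi'\otimes1,1\otimes\rho')$ occurs in the family. Therefore
\begin{equation}\label{zy}
\pi'(a-z_y)\leq0\quad\text{and}\quad\rho'(b-z_y)\geq0.
\end{equation}
We claim that for every $x\in X$,
\begin{equation}\label{local}
a_x\leq t\leq b_x\quad\text{for some self-adjoint }t\in M_n(\mathbb C).
\end{equation}

Suppose first that $x$ is approximable, with net $(y_i,\pi_i,\rho_i)$. Passing to a subnet, assume $z_{y_i}\to t$. The $\pi_i$ define an injective $*$-homomorphism from $A_x$ to the quotient of $\prod_i\pi_i(A)$ by the ideal of nets tending to zero. Its extension to matrices is also injective, and by \eqref{zy} it sends $a_x-t$ to a negative element. So $a_x\leq t$, and likewise $t\leq b_x$.

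If $x$ is not approximable, we may assume by symmetry that $A_x=\mathbb C$. Put $t=a_x\in M_n(\mathbb C)$ and suppose that $t\not\leq b_x$. Choose $\delta>0$ with $t-2\delta\not\leq b_x$, and an open neighborhood $U$ of $x$ on which $\|a_y-t\|<\delta$. By \eqref{zy} we have $t-\delta\leq z_y$ for $y\in Y\cap U$, and so
\begin{equation}\label{near}
\rho'(b-t+\delta)\geq0\quad\text{for every finite dimensional $\rho'$ over a point of $Y\cap U$.}
\end{equation}
Take $f\in C$ with $f(x)=1$ and $f=0$ off $U$. The element $f(t-2\delta-b)_+$ of $M_n(B)$ is nonzero. As $B$ is RFD, it has a finite dimensional representation $\rho'$ over a point $y\in U$ such that $\rho'(b-t+2\delta)\not\geq0$. In particular,
\begin{equation}\label{bad}
t-2\delta\not\leq b_y.
\end{equation}
By \eqref{near}, $y\notin Y$, and thus $A_y\neq\mathbb C$. Moreover $y$ is not approximable, for otherwise \eqref{local} at $y$ and the inequality $t-\delta\leq a_y$ would contradict \eqref{bad}. Hence $B_y=\mathbb C$, and $b_y$ is a scalar matrix. Since $Y$ is dense, there is $y'\in Y\cap U$ with $\|b_{y'}-b_y\|<\delta$. Applying \eqref{near} to a representation over $y'$ gives $t-\delta\leq b_y+\delta$, which contradicts \eqref{bad}. This proves \eqref{local}.

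Now let $\eps>0$. If $t$ satisfies \eqref{local} at $x$, then upper semicontinuity, applied to $(a-t)_+$ and $(t-b)_+$, gives $a_y-\eps\leq t\leq b_y+\eps$ for all $y$ near $x$. Cover $X$ by finitely many such neighborhoods, with matrices $t_1,\ldots,t_r$, and take a subordinate partition of unity $f_1,\ldots,f_r$. Then $c=\sum_lf_lt_l$ satisfies \eqref{c} in every fiber, and so it satisfies \eqref{c}. By Theorem \ref{main}, $A*_CB$ is RFD.
\end{proof}

\begin{corollary}[Courtney--Shulman \cite{CS}, Chirvasitu \cite{Chi}]
If $C$ is central and all fibers of $A$ and $B$ are RFD, in particular if $A$ and $B$ are strongly RFD, then $A*_CB$ is RFD.
\end{corollary}

\begin{proof}
The algebras $A$ and $B$ embed in the products of their fibers, so they are RFD. Each point $x$ is approximable with $y_i=x$, using finite direct sums of finite dimensional representations of $A_x$ and $B_x$.
\end{proof}

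\begin{example}[No fiber is RFD]\label{nofiber}
Let $\mathcal U=\overline{\bigcup_nM_{2^n}}$ be the CAR algebra, let $y_1,y_2,\ldots$ be a dense sequence of distinct points of $[0,1]$, and let $\overline{\mathbb N}$ be the one-point compactification of $\mathbb N$. Put
$$A=\{f\in C([0,1]\times\overline{\mathbb N},\mathcal U): f(y_n,k)\in M_{2^n}\text{ whenever }k\leq n\}$$
and $C=C([0,1])$. By uniform continuity, $A_x$ is the image of $A$ under $f\mapsto f(x,\cdot)$. The representation $\pi_n(f)=\bigoplus_{k\leq n}f(y_n,k)$ is finite dimensional and lies over $y_n$. Along any subsequence with $y_n\to x$ we have $\|\pi_n(f)\|\to\|f_x\|$. Thus $A$ is RFD and every point is approximable for $B=A$, so $A*_CA$ is RFD.

Given $x$, choose $k$ such that $x\neq y_n$ for all $n\geq k$. For $d\in M_{2^m}$, take $g\in C$ with $g(x)=1$ and $g(y_n)=0$ for $k\leq n<m$. Then $(y,l)\mapsto\delta_{k,l}\,g(y)d$ belongs to $A$. Hence $A_x$ contains a copy of $\mathcal U$ and is not RFD.
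\end{example}

We turn to discrete groups, and no longer assume that the amalgam is central. Comparing universal properties gives $\Cs(G_1*_\Lambda G_2)\cong\Cs(G_1)*_{\Cs(\Lambda)}\Cs(G_2)$. Condition (i) below is a version of Baumslag's compatible filtration condition \cite{Bau63}, with compact groups in place of finite ones. Positive definite functions are normalized to equal $1$ at the identity.

\begin{theorem}\label{groups}
Let $G_1$ and $G_2$ be amenable discrete groups with a common subgroup $\Lambda$. Assume the following.
\begin{enumerate}
\item[(i)] There are embeddings of $G_1$ and $G_2$ into a compact group $K$, agreeing on $\Lambda$, such that the closure $L$ of $\Lambda$ satisfies $L\cap G_i=\Lambda$ for $i=1,2$.
\item[(ii)] For all finite sets $E_i\subseteq G_i$ and all $\delta>0$, there are positive definite functions $\psi_i$ on $G_i$ with $|\psi_i-1|<\delta$ on $E_i$ and $\psi_1|_\Lambda=\psi_2|_\Lambda\in\ell^1(\Lambda)$.
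\end{enumerate}
Then $\Cs(G_1*_\Lambda G_2)$ is RFD.
\end{theorem}

\begin{proof}
Put $A=\Cs(G_1)$, $B=\Cs(G_2)$, and $C=\Cs(\Lambda)$. Let $\lambda$ be the left regular representation of $K$ on $L^2(K,\mu)$, where $\mu$ is Haar measure, and let $\mathcal M=\lambda(K)''$. By the Peter--Weyl theorem, $\lambda$ is a direct sum of finite dimensional representations. Restricting them to $G_1$ and $G_2$ gives a compatible family with $\pi=\lambda|_{G_1}$, $\rho=\lambda|_{G_2}$, and $\mathcal N=\lambda(\Lambda)''\subseteq\mathcal M$. We show that it is interpolating.

Let $a,b,z$ satisfy \eqref{z} and let $\eps>0$. There are finitely supported self-adjoint $a'$ and $b'$ with $a-\eps\leq a'\leq a$ and $b\leq b'\leq b+\eps$. Since $\eps$ is arbitrary, we may therefore assume that
$$a=\sum_{g\in E_1}a_g\otimes g,\qquad b=\sum_{g\in E_2}b_g\otimes g,$$
with $E_i\subseteq G_i$ finite and $a_g,b_g\in M_n(\mathbb C)$. Take $\psi_1,\psi_2$ as in (ii), with $\delta\sum_g\|a_g\|<\eps/2$ and $\delta\sum_g\|b_g\|<\eps/2$. Let $\psi$ be their common restriction to $\Lambda$. By amenability, the constant function $1$ on $G_i$ is a pointwise limit of finitely supported positive definite functions. Multiplying $\psi_i$ by a suitable one, and using that $\psi$ is summable, we obtain positive definite functions $\varphi_i$ with finite supports $S_i\subseteq G_i$ such that
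\begin{equation}\label{close1}
\sum_{g\in E_1}|\varphi_1(g)-1|\,\|a_g\|<\frac\eps2,\qquad\sum_{g\in E_2}|\varphi_2(g)-1|\,\|b_g\|<\frac\eps2,
\end{equation}
\begin{equation}\label{close2}
\|z\|\sum_{h\in\Lambda}|\varphi_i(h)-\psi(h)|<\frac\eps2\qquad(i=1,2).
\end{equation}

By (i), the closed set
$$R=\bigcup_{i=1,2}\Big(\{g^{-1}s:g\in S_i,\ s\in E_i,\ g\neq s\}\cup\bigcup_{g\in S_i\setminus\Lambda}g^{-1}L\Big)$$
does not contain the identity. Since $K$ is compact, the identity has a conjugation invariant open neighborhood $U$ with $UU^{-1}\cap R=\emptyset$. Let $\tau$ be the normal state on $\mathcal M$ given by the vector $\mu(U)^{-1/2}1_U$. The function $\tau(\lambda(k))=\mu(kU\cap U)/\mu(U)$ is conjugation invariant and vanishes on $R$. By normality, $\tau$ is a trace on $\mathcal M$ and
\begin{equation}\label{vanish}
\tau(\lambda(g)^*\mathcal N)=0\qquad(g\in S_i\setminus\Lambda).
\end{equation}
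Define $\Phi_i\colon M_n(\mathcal M)\to M_n(\Cs(G_i))$ by
$$\Phi_i(T)=\sum_{g\in S_i}\varphi_i(g)\,\tau(\lambda(g)^*T)\otimes g,$$
where $\tau$ is applied entrywise. These maps are positive. Indeed, since $\tau$ is a trace, the image of $\Phi_i(T)$ in the regular representation on $\mathbb C^n\otimes\ell^2(G_i)$ has $(s,t)$ entry
$$\varphi_i(st^{-1})\,\tau(\lambda(s)^*T\lambda(t)).$$
For $T\geq0$ this is the product of a scalar and a matrix valued positive definite kernel, and so it is positive definite. The regular representation of $\Cs(G_i)$ is faithful by amenability, so $\Phi_i(T)\geq0$.

The choice of $R$ gives $\Phi_1(\pi(a))=\sum_{g\in E_1}\varphi_1(g)a_g\otimes g$, which is within $\eps/2$ of $a$ by \eqref{close1}. Likewise $\Phi_2(\rho(b))$ is within $\eps/2$ of $b$. The absolutely convergent series
$$c=\sum_{h\in\Lambda}\psi(h)\,\tau(\lambda(h)^*z)\otimes h$$
defines a self-adjoint element of $M_n(C)$. By \eqref{vanish} and \eqref{close2}, it is within $\eps/2$ of both $\Phi_1(z)$ and $\Phi_2(z)$. Hence
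\begin{gather*}
a-\eps\leq\Phi_1(\pi(a))-\tfrac\eps2\leq\Phi_1(z)-\tfrac\eps2\leq c,\\
c\leq\Phi_2(z)+\tfrac\eps2\leq\Phi_2(\rho(b))+\tfrac\eps2\leq b+\eps.
\end{gather*}
The conclusion now follows from Theorem \ref{main}.
\end{proof}

\begin{proposition}\label{pd}
Condition {\rm(ii)} holds in each of the following situations:
\begin{enumerate}
\item[(a)] there is a homomorphism $q$ from $G_1*_\Lambda G_2$ to an amenable group such that $\Lambda\cap\ker q$ is finite;
\item[(b)] $G_1$ and $G_2$ are virtually solvable and $\Lambda$ is cyclic.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Take $\psi_i=\chi\circ q|_{G_i}$, where $\chi$ is a finitely supported positive definite function that is close to $1$ on $q(E_1\cup E_2)$.

(b) If $\Lambda$ is finite, use (a) with $q$ trivial. So let $\Lambda=\langle h\rangle$ be infinite. We first work in one of the two groups and drop the index $i$.

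In the derived series of a solvable normal subgroup of finite index in $G$, let $N$ be the last term that meets $\Lambda$ nontrivially. Then $N$ is normal in $G$, and $N\cap\Lambda=\langle h^m\rangle$ for some $m\geq1$. The element $h^m$, and hence each of its conjugates in $G$, has infinite order in $N/[N,N]$. The group $P=G/N$ is amenable, and the image of $h$ in it has order $m$. So there is a nonempty finite set $F\subseteq P$ with
$$hF=F\quad\text{and}\quad|F\cap g^{-1}F|>(1-\delta)|F|\quad(g\in E);$$
take $F=\bigcup_{k=0}^{m-1}h^kF_0$ for a sufficiently invariant F\o lner set $F_0$.

Fix a section $s\colon P\to G$. The finitely many elements $s(y)^{-1}h^ms(y)$, $y\in F$, are nonzero in the vector space $(N/[N,N])\otimes\mathbb Q$. Hence some homomorphism $f\colon N\to\mathbb R$ vanishes at none of them. The function
$$\alpha_0(g,y)=f\big(s(gy)^{-1}g\,s(y)\big)\qquad(g\in G,\ y\in P)$$
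is a cocycle, that is, $\alpha_0(gg',y)=\alpha_0(g,g'y)+\alpha_0(g',y)$. Let $w(y)$ be the mean of $\alpha_0(h,\cdot)$ over the $\Lambda$-orbit of $y$. Then $w(y)=\alpha_0(h^m,y)/m$, which is nonzero for $y\in F$. Since $\alpha_0(h,\cdot)-w$ sums to zero on every orbit, there is $\beta\colon P\to\mathbb R$ with $\alpha_0(h,y)-w(y)=\beta(hy)-\beta(y)$. The cocycle $\alpha(g,y)=\alpha_0(g,y)-\beta(gy)+\beta(y)$ then satisfies
$$\alpha(h^k,y)=k\,w(y)\qquad(k\in\mathbb Z,\ y\in P).$$

Let $(e_y)$ be the standard basis of $\ell^2(P)$. For each $r\in\mathbb R$, the formula $g\cdot e_y=\exp(ir\alpha(g,y))\,e_{gy}$ defines a unitary representation of $G$. Take its coefficient at the vector $|F|^{-1/2}1_F$, and average over $r$ with respect to the centered Gaussian measure of variance $2t$. This shows that
$$\theta^{t}(g)=\frac1{|F|}\sum_{y\in F\cap g^{-1}F}\exp\big(-t\,\alpha(g,y)^2\big)$$
is positive definite for every $t>0$.

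Now restore the indices and put
$$\psi_1=\frac1{|F_2|}\sum_{y\in F_2}\theta_1^{\,t\,w_2(y)^2},\qquad\psi_2=\frac1{|F_1|}\sum_{y\in F_1}\theta_2^{\,t\,w_1(y)^2}.$$
Because $hF_i=F_i$, we have
$$\psi_1(h^k)=\psi_2(h^k)=\frac1{|F_1||F_2|}\sum_{y_1\in F_1}\sum_{y_2\in F_2}\exp\big(-tk^2w_1(y_1)^2w_2(y_2)^2\big),$$
and this is summable in $k$. As $t\to0$, $\psi_i(g)$ tends to $|F_i\cap g^{-1}F_i|/|F_i|$. So $|\psi_i-1|<\delta$ on $E_i$ for small $t$.
\end{proof}

In the last case of the next corollary, we use a group law to show that $\Lambda$ is closed. This idea comes from Shirvani's work on residual finiteness \cite{Shi}.

\begin{corollary}\label{MAP}
Let $\Gamma=G_1*_\Lambda G_2$, where $G_1$ and $G_2$ are amenable discrete groups. Suppose that
\begin{enumerate}
\item $\Lambda$ is central in $G_1$ and $G_2$, or
\item $\Gamma$ is a double $G*_\Lambda G$, or
\item $G_1$ and $G_2$ are virtually solvable and $\Lambda$ is cyclic.
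\end{enumerate}
Then $\Cs(\Gamma)$ is RFD if and only if $\Gamma$ is MAP.
\end{corollary}

\begin{proof}
Only the ``if'' part needs proof. If $\Lambda$ equals $G_1$ or $G_2$, then $\Gamma$ is amenable and \cite{BL00} applies, so assume that both inclusions are proper. Condition (ii) holds by Proposition \ref{pd}. In case (1) we use the map onto the central product $(G_1\times G_2)/\{(h,h^{-1}):h\in\Lambda\}$, and in case (2) the map onto $G$ that is the identity on each factor. It remains to check (i). Since $\Gamma$ is MAP, it embeds in a compact group $K$. Let $L$ be the closure of $\Lambda$ in $K$.

In case (1), $L$ commutes with $\Gamma$. By the normal form theorem, no element of $G_i\setminus\Lambda$ is central in $\Gamma$. So $L\cap G_i=\Lambda$.

In case (2), let $j_1,j_2\colon G\to K$ be the embeddings of the two factors, and use $j=(j_1,j_2)\colon G\to K\times K$ for both factors. The closure of $j(\Lambda)$ lies in the diagonal, and $j(g)$ lies in the diagonal only for $g\in\Lambda$.

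In case (3) there is nothing to check if $\Lambda$ is finite. Let $\Lambda$ be infinite and suppose, say, that $g\in(L\cap G_1)\setminus\Lambda$. The subgroup of $\Gamma$ generated by $g$ and $G_2$ is $\langle\Lambda,g\rangle*_\Lambda G_2$. It lies in the closure of $G_2$, so it is virtually solvable. An amalgamated product with both inclusions proper contains a nonabelian free group unless both indices are $2$. Hence $[G_2:\Lambda]=2$. For $s\in G_2\setminus\Lambda$ there is thus $\kappa\in\{1,-1\}$ such that $sls^{-1}=l^\kappa$ for all $l\in\Lambda$, and by continuity for all $l\in L$. Then the reduced word $sgs^{-1}g^{-\kappa}$ is trivial in $\Gamma$, which is impossible.
\end{proof}

\begin{corollary}\label{polycyclic}
Let $G$, $G_1$, and $G_2$ be polycyclic-by-finite groups. Then $\Cs(G_1*_\Lambda G_2)$ is RFD for every common cyclic subgroup $\Lambda$, and $\Cs(G*_\Lambda G)$ is RFD for every subgroup $\Lambda\leq G$.
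\end{corollary}

\begin{proof}
Free products of two polycyclic-by-finite groups with cyclic amalgamation are RF (see \cite{Dye} and \cite{RSZ}), so Corollary \ref{MAP} gives the first statement. By a theorem of Mal'cev, every subgroup of $G$ is closed in the profinite topology (see \cite[Section 1.3]{LR}). So the double satisfies (i) with $K$ the profinite completion of $G$, and it satisfies (ii) by Proposition \ref{pd}(a).
\end{proof}

Our last example shows that condition (ii) cannot be dropped from Theorem \ref{groups}. The use of rigidity in it follows the approach of Bekka \cite{Bek99}.

\begin{example}[A commutative amalgam]\label{nonRFD}
The subgroup of index $2$ in $\mathrm{PSL}_2(\mathbb Z)\cong\mathbb Z/2*\mathbb Z/3$ is $\mathbb Z/3*\mathbb Z/3$. Lifting its two generators to matrices of order $3$ gives a subgroup $Q\cong\mathbb Z/3*\mathbb Z/3$ of finite index in $\mathrm{SL}_2(\mathbb Z)$. Let $\Lambda=\mathbb Z[1/2]^2$ and
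$$\Gamma=\Lambda\rtimes Q=(\Lambda\rtimes\mathbb Z/3)*_\Lambda(\Lambda\rtimes\mathbb Z/3).$$
The factors are virtually abelian, so their $\Cs$-algebras are subhomogeneous and thus strongly RFD. Reduction modulo the odd integers $m$ embeds $\Gamma$ in $\prod_m(\mathbb Z/m)^2\rtimes\mathrm{SL}_2(\mathbb Z/m)$. Elements of the closure of $\Lambda$ have trivial matrix coordinates. Hence $\Gamma$ is RF and (i) holds.

Nevertheless $\Cs(\Gamma)$ is not RFD. The pair $(\mathbb Z^2\rtimes\mathrm{SL}_2(\mathbb Z),\mathbb Z^2)$ has relative property (T) \cite[Section 4.2]{BHV}, and so does $(\Delta,\mathbb Z^2)$ for the finite index subgroup $\Delta=\mathbb Z^2\rtimes Q$. As $\mathbb Z^2$ is normal in $\Delta$, there are a finite set $S\subseteq\Delta$ and a constant $\kappa$ such that, in any unitary representation $\sigma$ of $\Delta$, the squared distance from a vector $\xi$ to the $\mathbb Z^2$-fixed vectors is at most $\kappa\sum_{s\in S}\|\sigma(s)\xi-\xi\|^2$.

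Let $\sigma$ be a finite dimensional representation of $\Gamma$. The group $Q$ permutes the finitely many characters occurring in $\sigma|_\Lambda$. So for some $m\geq1$ they are all fixed by $\left(\begin{smallmatrix}1&m\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\m&1\end{smallmatrix}\right)$, which means that they are trivial on $m\Lambda$. Since $\Lambda=\mathbb Z^2+m\Lambda$, every $\mathbb Z^2$-fixed vector is $\Lambda$-fixed. Thus, with $v=(1/2,0)\in\Lambda$, the inequality
$$(1-v)^*(1-v)\leq4\kappa\sum_{s\in S}(1-s)^*(1-s)$$
holds in every finite dimensional representation of $\Gamma$. If $\Cs(\Gamma)$ were RFD, it would hold in all representations. But it fails in $\ell^2(\Gamma/\Delta)$, where the basis vector of the trivial coset is fixed by $S$ and moved by $v$.
\end{example}

By Theorem \ref{groups}, condition (ii) fails in this example, where $\Lambda$ is abelian. We do not know whether it can fail when $\Lambda$ is cyclic.

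\begin{question}
Does condition (ii) hold for every pair of amenable groups with a common infinite cyclic subgroup?
\end{question}

\end{document}
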